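# Tight Approximation Guarantees for Weakly Submodular Maximization under Multiple Matroid Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well a monotone set function with submodularity ratio $\gamma$ can be maximized under $p$ matroid constraints. For $p\ge2$, previous guarantees required stronger assumptions, such as localizability. We give a randomized polynomial-time algorithm with approximation ratio $\Omega(\gamma^{3/2}/p)$ for $p$-matroid intersection and, more generally, for $p$-matchoids. For every $p$ and every $\gamma\le1/2$, we prove that this is optimal up to an absolute constant among algorithms that make subexponentially many value queries. The main tool is a rounding theorem: a fractional solution scaled by $\sqrt\gamma/(5p)$ can be rounded with no loss in expectation. The same tool gives constant ratios for $p$-exchange and $p$-extendible systems. For $2$-systems, in contrast, no constant ratio is possible for any $\gamma<1$.

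## 1 Introduction

Feature selection and structure learning ask for a feasible set that maximizes a monotone function which need not be submodular. The standard measure of closeness to submodularity is the *submodularity ratio* $\gamma$ of Das and Kempe (2011). Under a cardinality constraint, the greedy algorithm attains $1-e^{-\gamma}$, and this is optimal (Harshaw et al., 2019). Under one matroid constraint, a ratio depending only on $\gamma$ is still attainable (Chen et al., 2018).

Many applications impose several constraints at once. Bounding the degrees of a graphical model, for example, places every edge in two of them. For such problems, Fujii (2020) introduced *localizability*, an exchange inequality satisfied by sparse optimization, and analyzed local search under $p$-matroid intersection and $p$-exchange system constraints. That paper lists no guarantee based on the submodularity ratio for these constraints. To our knowledge none has appeared since, even for two matroids.

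The obstacle is that the submodularity ratio controls insertions but gives no direct control of deletions. With one matroid, the deleted elements can be made uniformly random, and this is enough. With several matroids, each insertion forces several correlated deletions.

We overcome this by charging for more deletions than actually occur. We remove an entire cluster of conflicting elements and treat the loss as an insertion into what remains. Counting clusters then gives the optimal dependence on both $\gamma$ and $p$.

**Table 1.** Our bounds. For $p\ge2$, we know of no earlier guarantee depending only on $\gamma$ and $p$ in any row. The limits are unconditional query lower bounds. They hold for $\gamma\le1/2$ in the first three rows and for each fixed $\gamma<1$ in the last. The size of the ground set is $n$.

| Constraint | Algorithm | Limit |
|---|---|---|
| $p$-Matroid intersection, $p$-matchoid | $\Omega(\gamma^{3/2}/p)$ | $O(\gamma^{3/2}/p)$ |
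| $p$-Exchange system | $\Omega(\gamma^{3/2}/p^2)$ | $O(\gamma^{3/2}/p)$ |
| $p$-Extendible system | $\Omega(\gamma^{3/2}/p^3)$ | $O(\gamma^{3/2}/p)$ |
| $2$-System | – | $O(n^{-1/4})$ |

**Our contribution.**

- We define *balanced relaxations* of a constraint and prove that they admit lossless rounding for all weakly submodular functions (Theorem 6).
- We obtain the ratio $1-\exp(-\gamma^{3/2}/(5p))-\epsilon$ for $p$-matchoids, and constant ratios for $p$-exchange and $p$-extendible systems (Theorem 7).
- We prove a matching lower bound, valid already for $p$ explicitly given partition matroids (Theorem 8).
- We show that constant ratios do not extend to $2$-systems (Theorem 9), although they do for submodular functions.

We do not optimize absolute constants. For general $p$-exchange and $p$-extendible systems, the optimal power of $p$ remains open.

### 1.1 Related Work

**Weak submodularity under one matroid.** Chen et al. (2018) proved the ratio $(1+1/\gamma)^{-2}$. Fu et al. (2026) improved it to a ratio that tends to $1-1/e$ as $\gamma\to1$ and has order $\gamma^2\log(1/\gamma)$ as $\gamma\to0$. The standard greedy algorithm has no constant ratio, even for a partition matroid (Ward and Feldman, 2026). Our subject is $p\ge2$, although the theorems also hold for $p=1$.

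**Stronger assumptions.** Localizability (Fujii, 2020) and two-sided weak submodularity (Thiery and Ward, 2022) both assume some control of deletions. Nong et al. (2019) handle several matroids under an element-wise ratio, which can vanish for regression objectives with $\gamma>0$ (Thiery and Ward, 2022).

**Submodular maximization under several matroids.** Greedy attains $1/(p+1)$ on every $p$-system (Fisher et al., 1978; Călinescu et al., 2011). For $p$ matroids, the leading constant was recently improved by Feldman and Ward (2026) and Singer and Thiery (2026). The order $1/p$ is optimal even for linear objectives unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Lee et al., 2025).

**Techniques.** Our algorithm uses the continuous greedy method of Călinescu et al. (2011). For matroid intersection, our rounding procedure is essentially that of Adamczyk et al. (2016), who compare its gain and loss using submodularity. Our analysis of this procedure is new. It uses a tree-graph bound of the kind common in percolation theory (Aizenman and Newman, 1984). Our lower bounds hide a random optimum, as in Vondrák (2013), Badanidiyuru and Vondrák (2014), and Harshaw et al. (2019). Affine lines were used to encode conflicts by Lee et al. (2025).

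### 1.2 Organization

Section 2 fixes the setting and Section 3 introduces balanced relaxations. Section 4 presents the algorithms, Section 5 the lower bounds, and Section 6 two applications. The proofs are in Appendix A.

## 2 Problem Setting

**Set function maximization.** We are given a value oracle for a monotone function $f\colon2^N\to\mathbb R_{\ge0}$, where $|N|=n$. We seek a maximizer over a down-closed family $\mathcal I\subseteq2^N$, and write $\mathrm{OPT}$ for the optimal value. Without loss of generality, all singletons are feasible. Let $f(B\mid A)=f(A\cup B)-f(A)$.

**Definition 1.** For $\gamma\in(0,1]$, the function $f$ is *$\gamma$-weakly submodular* if
$$\gamma f(B\mid A)\le\sum_{e\in B}f(e\mid A)\qquad\text{for all }A,B\subseteq N.$$

The algorithm is given $\gamma$.

**Constraints.** Matroids and other families are accessed through independence oracles.

**Definition 2.** A *$p$-matchoid* is a family $\{X: X\cap N_i\in\mathcal I_i\text{ for all }i\}$, where the $(N_i,\mathcal I_i)$ are matroids and each element lies in at least one and at most $p$ of the sets $N_i$.

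Examples are intersections of $p$ matroids and $b$-matchings in hypergraphs of rank $p$.

**Definition 3.**

- $\mathcal I$ is a *$p$-exchange system* (Feldman et al., 2011) if the following holds for all $X,Y\in\mathcal I$. Each $e\in Y\setminus X$ can be assigned a set $\varphi(e)\subseteq X\setminus Y$ of size at most $p$, with no element in more than $p$ of these sets, so that $(X\setminus\bigcup_{e\in Y'}\varphi(e))\cup Y'\in\mathcal I$ for every $Y'\subseteq Y\setminus X$.
- $\mathcal I$ is *$p$-extendible* (Mestre, 2006) if, whenever $A\subseteq B\in\mathcal I$, $e\notin B$ and $A+e\in\mathcal I$, some $C\subseteq B\setminus A$ with $|C|\le p$ satisfies $(B\setminus C)+e\in\mathcal I$.
- $\mathcal I$ is a *$p$-system* if, for every $X\subseteq N$, the sizes of the maximal feasible subsets of $X$ differ by a factor of at most $p$.

Each class in Definition 3 is contained in the next. On all three, the greedy algorithm is a $1/p$-approximation for nonnegative linear objectives (see Mestre, 2006; Călinescu et al., 2011; Feldman et al., 2011).

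**Notations.** We write $X+e$ for $X\cup\{e\}$ and $a_+$ for $\max\{a,0\}$. For $S\in\mathcal I$, let $\mathcal I/S=\{X\subseteq N\setminus S:X\cup S\in\mathcal I\}$. The convex hull of the indicator vectors $1_X$, $X\in\mathcal I$, is $P(\mathcal I)$. The random set $R(y)$ contains each $e$ independently with probability $y_e$, and $F(y)=\mathbb E f(R(y))$.

## 3 Balanced Relaxations

Adding an element $e$ to the solution forces us to discard part of a fractional solution. Let $W_{ev}$ be the fraction of coordinate $v$ that is discarded. We require that no element discards much mass and that no element is threatened by much mass.

**Definition 4.** Let $\Delta\ge1$. A family $(Q_S)_{S\in\mathcal I}$ of down-closed convex subsets of $[0,1]^N$ is a *$\Delta$-balanced relaxation* of $\mathcal I$ if $Q_\emptyset\supseteq P(\mathcal I)$ and the following holds for all $S\in\mathcal I$ and $x\in Q_S$. Every $e$ in the support $E$ of $x$ has $e\notin S$ and $S+e\in\mathcal I$. Moreover, there is a matrix $W\in[0,1]^{E\times E}$ with unit diagonal such that, for every $e\in E$:

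- **(B1)** the vector $x^e$ with coordinates $x^e_v=(1-W_{ev})x_v$ lies in $Q_{S+e}$;
- **(B2)** $\sum_vW_{ev}x_v\le\Delta$ and $\sum_vx_vW_{ve}\le\Delta$.

This definition involves only the constraint, and not the objective.

**Proposition 5.**

1. For a $p$-matchoid, the sets $Q_S=\{x: x|_{N_i}\in P(\mathcal I_i/(S\cap N_i))\text{ for all }i\}$ form a $p$-balanced relaxation. The matrix $W$ is computable in polynomial time.
2. The sets $Q_S=P(\mathcal I/S)$ form a $p$-balanced relaxation of a $p$-exchange system, and a $p^2$-balanced relaxation of a $p$-extendible system. Given $x$ as a convex combination of at most $n+1$ sets, we can compute $W$ and such a representation of $x^e$ in time $n^{O(p)}$.

## 4 Algorithms

### 4.1 Lossless Rounding

**Algorithm 1** (input: $x\in Q_\emptyset$).

1. Set $S\leftarrow\emptyset$.
2. While $x\ne0$, compute $W$, draw $e$ with probability $x_e/\|x\|_1$, and set $(S,x)\leftarrow(S+e,x^e)$.
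3. Return $S$.

Since $x^e_e=0$, the algorithm stops within $n$ iterations. Its output is feasible, and it never queries $f$.

**Theorem 6.** Let the relaxation be $\Delta$-balanced, and let $\lambda=\sqrt\gamma/(5\Delta)$. For every $x\in Q_\emptyset$ and every monotone $\gamma$-weakly submodular $f$, the output of Algorithm 1 satisfies
$$\mathbb E f(S)\ge F(\lambda x).$$

The proof shows that $F(1_S+\lambda x)$ does not decrease in expectation. Adding $e$ deletes from $R=R(\lambda x)$ the elements in conflict with $e$. Let $Z$ consist of these elements, the elements they conflict with, and so on. Weak submodularity bounds the loss by $\gamma^{-1}\sum_{v\in Z}f(v\mid S\cup(R\setminus Z))$.

The set $R\setminus Z$ contains no conflict of any $v\in Z$. It is therefore the kind of set on which the algorithm collects its gain when it draws $v$. Put $\delta=\lambda\Delta$. Singleton clusters have total weight at most $\delta$ and need no factor $1/\gamma$. Larger clusters have total weight $O(\delta^2)$. The gain thus covers the loss when $\delta$ is a small multiple of $\sqrt\gamma$.

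### 4.2 Approximation Guarantees

Suppose that for each $w\ge0$ we can find $z\in Q_\emptyset$ with $\langle w,z\rangle\ge\rho\max_{X\in\mathcal I}w(X)$. Linear programming gives $\rho=1$ for matchoids. The greedy algorithm gives $\rho=1/p$ for the other two classes.

**Algorithm 2** (input: $\gamma$ and $\epsilon\in(0,1)$).

1. Set $\lambda\leftarrow\sqrt\gamma/(5\Delta)$, $K\leftarrow\lceil4n^3/(\gamma\epsilon)\rceil$ and $y\leftarrow0$.
2. Repeat $K$ times: estimate all $w_e=\mathbb E f(e\mid R(y))$ by sampling, find $z$ for the estimated weights, and set $y\leftarrow y+\lambda z/K$.
3. Run Algorithm 1 on $x=y/\lambda$.

**Theorem 7.** Let $f$ be monotone and $\gamma$-weakly submodular. Algorithm 2 returns $S\in\mathcal I$ with
$$\mathbb E f(S)\ge\left(1-\exp\left(-\frac{\gamma^{3/2}}{5p^{a}}\right)-\epsilon\right)\mathrm{OPT},$$
where $a=1$ for $p$-matchoids, $a=2$ for $p$-exchange systems, and $a=3$ for $p$-extendible systems. For matchoids, the running time is polynomial in the input size, $1/\gamma$ and $1/\epsilon$. In the other two cases there is an additional factor $n^{O(p)}$.

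## 5 Lower Bounds

### 5.1 Intersection of $p$ Matroids

**Theorem 8.** There is an absolute constant $C$ with the following property. For every $p\ge1$ and $\gamma\in(0,1/2]$, any randomized algorithm with expected approximation ratio $C\gamma^{3/2}/p$ for monotone $\gamma$-weakly submodular functions makes $2^{\Omega(n)}$ value queries. The constant in the exponent depends on $p$ and $\gamma$. This holds for an explicitly given intersection of $p$ partition matroids that is also a $p$-exchange system.

Theorems 7 and 8 show that the optimal ratio for $p$-matroid intersection and $p$-matchoids is
$$\Theta(\gamma^{3/2}/p).$$
For $\gamma>1/2$, the same conclusion holds unless $\mathrm{NP}\subseteq\mathrm{BPP}$, by the hardness result of Lee et al. (2025).

The hard instance has many blocks, and a feasible set uses one class of elements in each. Elements of a typical class are redundant, whereas the $\Theta(p)$ optimal elements of a hidden class are not. This accounts for the factor $1/p$. Once a $\Theta(\sqrt\gamma)$ fraction of the blocks is in use, large marginal values are available only for infeasible insertions. This accounts for $\gamma^{3/2}$.

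### 5.2 General $p$-Systems

**Theorem 9.** For every $\gamma<1$ there is a constant $C_\gamma$ with the following property. Any randomized algorithm with expected ratio $C_\gamma n^{-1/4}$ for monotone $\gamma$-weakly submodular functions over $2$-systems makes $2^{\Omega(n^{1/4})}$ independence queries. This holds even when $f$ is given explicitly.

Thus the best ratio for $2$-systems is at least $1/3$ at $\gamma=1$ and polynomially small at every $\gamma<1$.

## 6 Applications

**Sparse optimization.** Let $u$ be strongly concave with $u(0)\ge0$, and let $f(X)=\max_{\operatorname{supp}(w)\subseteq X}u(w)$. Let $\kappa$ be the smoothness constant of $u$ along single coordinates, divided by its strong concavity constant. Then $\gamma\ge1/\kappa$ (Elenberg et al., 2018), so Theorem 7 gives the ratio $\Omega(\kappa^{-3/2}/p)$ under $p$ matroids.

The local search bound of Fujii (2020) is inverse quadratic in a different condition number. That number involves smoothness along several coordinates, but concavity only on sparse vectors. The two guarantees are therefore incomparable in general.

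**Structure learning.** Degree bounds on a graph form a $2$-matchoid. Any monotone $\gamma$-weakly submodular score on edge sets can thus be maximized under arbitrary degree bounds within $1-\exp(-\gamma^{3/2}/10)-\epsilon$. The pseudo-log-likelihood of an Ising model with a ridge penalty, normalized to vanish at zero, gives such a score by the previous paragraph.

## References

- Adamczyk, M., Sviridenko, M., and Ward, J. Submodular stochastic probing on matroids. *Math. Oper. Res.*, 2016.
- Aizenman, M. and Newman, C. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.*, 1984.
- Badanidiyuru, A. and Vondrák, J. Fast algorithms for maximizing submodular functions. *SODA*, 2014.
- Călinescu, G., Chekuri, C., Pál, M., and Vondrák, J. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
- Chen, L., Feldman, M., and Karbasi, A. Weakly submodular maximization beyond cardinality constraints: Does randomization help greedy? *ICML*, 2018.
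- Cunningham, W. Testing membership in matroid polyhedra. *J. Combin. Theory Ser. B*, 1984.
- Das, A. and Kempe, D. Submodular meets spectral. *ICML*, 2011.
- Elenberg, E., Khanna, R., Dimakis, A., and Negahban, S. Restricted strong convexity implies weak submodularity. *Ann. Statist.*, 2018.
- Feldman, M., Naor, J., Schwartz, R., and Ward, J. Improved approximations for $k$-exchange systems. *ESA*, 2011.
- Feldman, M. and Ward, J. Submodular maximization over a matroid $k$-intersection: Multiplicative improvement over greedy. arXiv:2602.08473, 2026.
- Fisher, M., Nemhauser, G., and Wolsey, L. An analysis of approximations for maximizing submodular set functions II. *Math. Program. Study*, 1978.
- Fu, S., Qiao, Y., Tao, D., Wan, Z., and Zhang, Q. Poisson exchange beyond submodularity. arXiv:2609.24569, 2026.
- Fujii, K. Approximation guarantees of local search algorithms via localizability of set functions. *ICML*, 2020.
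- Harshaw, C., Feldman, M., Ward, J., and Karbasi, A. Submodular maximization beyond non-negativity. *ICML*, 2019.
- Lee, E., Svensson, O., and Thiery, T. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. *STOC*, 2025.
- Mestre, J. Greedy in approximation algorithms. *ESA*, 2006.
- Nong, Q., et al. Maximize a monotone function with a generic submodularity ratio. *AAIM*, 2019.
- Schrijver, A. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
- Singer, N. and Thiery, T. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
- Thiery, T. and Ward, J. Two-sided weak submodularity for matroid constrained optimization and regression. *COLT*, 2022.
- Vondrák, J. Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.*, 2013.
- Ward, J. and Feldman, M. On maximizing a weakly submodular function over a matroid constraint via the greedy algorithm. arXiv:2609.05008, 2026.

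## A Omitted Proofs

### A.1 Proof of Proposition 5

Say that $\mathcal I$ has *$d$-balanced exchanges* if, for all $S\in\mathcal I$ and $B,B'\in\mathcal I/S$, there are random sets $C_e\subseteq B$, $e\in B'$, with
$$|C_e|\le d,\qquad B\setminus C_e\in\mathcal I/(S+e),\qquad\sum_{e\in B'}\Pr[v\in C_e]\le d\quad(v\in B).$$
The middle condition forces $e\in C_e$ when $e\in B$.

**Lemma 10.** If $\mathcal I$ has $d$-balanced exchanges, then $Q_S=P(\mathcal I/S)$ is a $d$-balanced relaxation.

*Proof.* Write $x=\sum_i\beta_i1_{B_i}$ as a convex combination. Let $C_e^{ij}\subseteq B_j$ be the sets for $(B,B')=(B_j,B_i)$, and put
$$W_{ev}=\frac1{x_ex_v}\sum_{i:\,e\in B_i}\sum_j\beta_i\beta_j\Pr[v\in C_e^{ij}].$$
Then $W_{ev}\in[0,1]$ and $W_{ee}=1$. Moreover,
$$x^e=\sum_{i:\,e\in B_i}\sum_j\frac{\beta_i\beta_j}{x_e}\,\mathbb E\,1_{B_j\setminus C_e^{ij}}\in P(\mathcal I/(S+e)).$$
The sum $\sum_vW_{ev}x_v$ is an average of the numbers $\mathbb E|C_e^{ij}|\le d$. Finally,
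$$\sum_ex_eW_{ev}=\frac1{x_v}\sum_{j:\,v\in B_j}\sum_i\beta_i\beta_j\sum_{e\in B_i}\Pr[v\in C_e^{ij}]\le d.\qquad\square$$

**Lemma 11.** Matroids have $1$-balanced exchanges. The $p$-exchange and $p$-extendible systems have $p$-balanced and $p^2$-balanced exchanges, respectively, with $|C_e|\le p$ in both cases.

*Proof.* For a matroid, extend $B$ and $B'$ to bases $\bar B$ and $\bar B'$ of $\mathcal I/S$. By Schrijver (2003, Corollary 39.12a), there is a bijection $\phi\colon\bar B'\to\bar B$ that fixes common elements and makes every $\bar B-\phi(e)+e$ a base. Take $C_e=\{\phi(e)\}\cap B$.

For a $p$-exchange system, apply Definition 3 to $X=S\cup B$ and $Y=S\cup B'$. Take $C_e=\varphi(e)$ if $e\notin B$, and $C_e=\{e\}$ otherwise.

Contraction preserves $p$-extendibility, so in the last case we may assume $S=\emptyset$. By the minimax theorem, it suffices to show the following. For each $w\in\mathbb R_{\ge0}^B$ there are deterministic sets $C_e$ with $|C_e|\le p$, $B\setminus C_e\in\mathcal I/\{e\}$, and $\sum_ew(C_e)\le p^2w(B)$.

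Order $B$ by weights $w_1\ge\dots\ge w_k$, put $w_{k+1}=0$, and let $B_j$ consist of the first $j$ elements. For $e\in B'$, let $j(e)$ be the least $j$ such that $e\in B_j$ or $B_j+e\notin\mathcal I$. Choose $C_e$ as follows.

- If there is no such $j$, take $C_e=\emptyset$ and $j(e)=k+1$.
- If $e\in B$, take $C_e=\{e\}$.
- Otherwise, extendibility gives a suitable $C_e\subseteq B\setminus B_{j(e)-1}$.

In each case $w(C_e)\le p\,w_{j(e)}$.

For $j\le k$, let $E_j=\{e\in B':j(e)\le j\}$. This set is feasible, and $B_j$ is a maximal feasible subset of $B_j\cup E_j$. Hence $|E_j|\le pj$, and
$$\sum_ew_{j(e)}=\sum_{j\le k}(w_j-w_{j+1})|E_j|\le p\,w(B).\qquad\square$$

*Proof of Proposition 5.* For a matchoid, apply Lemmas 10 and 11 to each $x|_{N_i}$. Extend the resulting matrix $W^i$ by zeros, and let $W$ be the entrywise maximum of the $W^i$. Matroid polytopes are down-closed, so (B1) holds. Each element lies in at most $p$ matroids, so (B2) holds with $\Delta=p$. The convex decompositions are computable in polynomial time (Cunningham, 1984), and the bijections are found by bipartite matching.

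Part 2 follows from the same lemmas. The distributions of the $C_e$ are found by a linear program with one variable for each pair $(e,C)$ with $|C|\le p$. Carathéodory reduction shortens the representation of $x^e$ to $n+1$ terms. $\square$

### A.2 Proof of Theorem 6

The quantity $F(1_S+\lambda x)$ starts at $F(\lambda x)$ and ends at $f(S)$. It suffices to show that one iteration does not decrease it in expectation.

Fix a state $(S,x)$. The function $g(X)=f(S\cup X)$ is monotone and $\gamma$-weakly submodular. Put $y=\lambda x$, $y^e=\lambda x^e$ and $\delta=\lambda\Delta=\sqrt\gamma/5$. All elements below belong to the support of $y$. By (B2) and $W_{ee}=1$,
$$\sum_vW_{ev}y_v\le\delta,\qquad\sum_vy_vW_{ve}\le\delta,\qquad y_e\le\delta.\tag{1}$$
If $e$ is drawn, the quantity changes by $h_e-l_e$, where
$$h_e=\mathbb E\,g(e\mid R(y^e)),\qquad l_e=\mathbb E\,g(R(y))-\mathbb E\,g(R(y^e)).$$
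We must prove $\sum_ey_el_e\le\sum_ey_eh_e$.

**Step 1: enlarging the deleted set.** Fix $e$ and let $R=R(y)$. Independently, draw each arc $u\to v$ with $u\ne v$ with probability $W_{uv}$. Add a new vertex $*$, and draw each arc $*\to v$, including $v=e$, with probability $W_{ev}$.

Deleting the out-neighbors of $*$ from $R$ gives a set distributed as $R(y^e)$. Let $Z\subseteq R$ be the set of elements reachable from $*$ by directed paths within $R+*$. It contains every deleted element. Put $c_1=1$ and $c_j=1/\gamma$ for $j\ge2$. Monotonicity and weak submodularity give
$$l_e\le\mathbb E\,g(Z\mid R\setminus Z)\le\sum_{C\ne\emptyset}c_{|C|}\sum_{v\in C}\mathbb E\big[\mathbf 1_{Z=C}\,g(v\mid R\setminus C)\big].\tag{2}$$

**Step 2: comparing with the gain.** The event $Z=C$ is the intersection of three events:

- (a) $C\subseteq R$;
- (b) every element of $C$ is reachable from $*$ by arcs within $C+*$;
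- (c) no arc leads from $C+*$ to $R\setminus C$.

Let $\pi_e(C)$ be the probability of (b). For $v\in C$, let $\mathcal E_v$ be the event that no arc leads from $v$ to $R\setminus C$. Then (c) implies $\mathcal E_v$. The events (a) and (b) are independent of each other and of the pair $(\mathcal E_v,R\setminus C)$. Since $g$ is monotone,
$$\mathbb E\big[\mathbf 1_{Z=C}\,g(v\mid R\setminus C)\big]\le\pi_e(C)\prod_{u\in C}y_u\cdot\mathbb E\big[\mathbf 1_{\mathcal E_v}\,g(v\mid R\setminus C)\big].$$

Deleting $v$ and its out-neighbors from $R$ gives a set distributed as $R(y^v)$. This set equals $R\setminus C$ if $\mathcal E_v$ holds and $R$ avoids $C-v$. The latter event is independent of $(\mathcal E_v,R\setminus C)$ and has probability at least $(1-\delta)^{|C|-1}$. Therefore
$$h_v\ge(1-\delta)^{|C|-1}\,\mathbb E\big[\mathbf 1_{\mathcal E_v}\,g(v\mid R\setminus C)\big].$$
Substituting both estimates into (2) gives
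$$\sum_ey_el_e\le\sum_vy_vh_v\sum_{j\ge1}\frac{c_j\,\Sigma_j(v)}{(1-\delta)^{j-1}},\qquad\Sigma_j(v)=\sum_ey_e\sum_{\substack{C\ni v\\|C|=j}}\pi_e(C)\prod_{u\in C-v}y_u.\tag{3}$$

**Step 3: counting clusters.** Event (b) requires all arcs of some spanning tree on $C+*$, oriented away from $*$, to be present. Write $v_0=e$ and $C=\{v_1,\dots,v_j\}$ with $v_1=v$. Each $C$ has $(j-1)!$ such enumerations, so a union bound gives
$$\Sigma_j(v)\le\frac1{(j-1)!}\sum_{\mathcal T}\ \sum_{v_0,v_2,\dots,v_j}\ \prod_{i\ne1}y_{v_i}\prod_{(a,b)\in\mathcal T}W_{v_av_b}.$$
Here $\mathcal T$ ranges over the $(j+1)^{j-1}$ trees on $\{0,\dots,j\}$, oriented away from $0$.

For a fixed tree, repeatedly sum over a leaf other than $1$ and remove it. Whichever way its arc points, (1) bounds the resulting factor by $\delta$. Thus $\Sigma_j(v)\le a_j\delta^j$, where $a_j=(j+1)^{j-1}/(j-1)!$.

We have $a_1=1$, $a_2=3$ and $a_3=8$. For $j\ge3$,
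$$\frac{a_{j+1}}{a_j}=\frac{(j+1)^2}{j(j+2)}\Big(1+\frac1{j+1}\Big)^{j+1}\le\frac{16}{15}\exp(1)<3.$$
Hence $a_j\le3^{j-1}$. The inner sum in (3) is then at most
$$\delta+\frac\delta\gamma\sum_{j\ge2}\Big(\frac{3\delta}{1-\delta}\Big)^{j-1}=\delta+\frac{3\delta^2}{\gamma(1-4\delta)}\le\frac15+\frac35<1.\qquad\square$$

### A.3 Proof of Theorem 7

Let $O$ be optimal and put $M=f(N)$. Weak submodularity at $\emptyset$ gives $M\le n\,\mathrm{OPT}/\gamma$. All marginal values lie in $[0,M]$, so all second partial derivatives of $F$ have absolute value at most $M$.

Let $\eta=\gamma\epsilon/(8n^2)$. By Hoeffding's inequality, polynomially many samples make all estimates accurate to within $\eta M$, except with probability $\epsilon/2$. Suppose they are accurate.

We have $\partial_eF(y)\ge w_e$. Averaging Definition 1 over $A=R(y)$ gives $w(O)\ge\gamma(\mathrm{OPT}-F(y))$. Thus
$$\langle\nabla F(y),z\rangle\ge\rho\gamma(\mathrm{OPT}-F(y))-2n\eta M.$$
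By Taylor's theorem, consecutive iterates $y$ and $y'$ satisfy
$$\mathrm{OPT}-F(y')\le\Big(1-\frac{\rho\gamma\lambda}K\Big)(\mathrm{OPT}-F(y))+\frac MK\Big(2n\eta+\frac{n^2}K\Big).$$
After $K$ steps, $F(y)\ge(1-\exp(-\rho\gamma\lambda)-\epsilon/2)\,\mathrm{OPT}$.

The vector $y/\lambda$ is an average of points of $Q_\emptyset$, so Theorem 6 applies. Allowing for failed estimates, the expected ratio is at least $1-\exp(-\rho\gamma^{3/2}/(5\Delta))-\epsilon$. In the three cases, $(\rho,\Delta)$ equals $(1,p)$, $(1/p,p)$ and $(1/p,p^2)$.

Proposition 5 gives the running times. To keep bit lengths polynomial, round the coordinates of $x$, or the coefficients of its representation, down to a fine grid after each iteration. This preserves membership in $Q_S$. Its cost is negligible because $0\le\partial_eF\le M$. $\square$

### A.4 Proof of Theorem 8

Assume first that $\gamma\le2^{-10}$, and put $\sigma=4\sqrt\gamma\le1/8$.

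**The constraint.** There are $m$ *blocks*, where $m\ge\sigma^{-2}$ is a large even integer. Each block has $D$ *classes*, each class has $r$ *positions*, and each position has $n_0$ elements. A set is feasible if, in every block, its elements belong to one class and occupy distinct positions.

If $p<12$, take $r=1$ and $D=64$. The constraint is then one partition matroid.

If $p\ge12$, take a prime $r\in(p/12,p/6]$ and $D=r^6$. Index classes by $d\in\mathbb F_r^6$ and positions by $b\in\mathbb F_r$. For each $(j,z)\in[6]\times\mathbb F_r$, impose the partition matroid that allows one element per block and per value of $d_jz+b$. Two elements of one class conflict exactly when their positions agree. Two elements of different classes in a block always conflict, because lines of different slopes meet. Thus these $6r\le p$ matroids express the constraint.

In both cases $r\ge p/12$ and $D\ge\max\{64,r^2\}$. The constraint is a set packing constraint with sets of size at most $p$, and hence a $p$-exchange system.

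**The hidden optimum.** Independently in each block, choose a uniformly random *hidden class* and one uniformly random element at each of its positions. These elements form a feasible set $O$ of size $rm$.

A set $X$ *touches* a class or block if it meets it. Define:

- $\ell(X)$, the number of touched classes;
- $t(X)$, the number of touched blocks;
- $\tau(X)$, the number of touched hidden classes;
- $\omega(X)=|X\cap O|$.

Call $X$ *quiet* if $\tau(X)\le m/4$ and $\tau(X)\le\sigma m/4+\ell(X)/8$.

**The objective.** Let $\psi(a,b)=ab/(a+b)$ for $a\ge0$ and $b>0$. This function is symmetric, concave and nondecreasing in each argument. It satisfies $\psi(a,b)\le\min\{a,b\}$ and
$$\psi(a+h,b)-\psi(a,b)=\frac{hb^2}{(a+b)(a+b+h)}.\tag{4}$$
Define the monotone functions
$$H=\sigma^2\,\psi\Big(\ell,\ \sigma m+\frac{\ell-t}\sigma\Big),\qquad T=\sigma\Big(\omega-\frac{rm}2\Big)_++\frac1\sigma\Big(\omega-\Big(1-\frac\sigma4\Big)rm\Big)_+.$$
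The objective is $f=\min\{H+T+J,\ rm/4\}$, with $J$ from Lemma 13 below. Since $T(O)\ge rm/4$, we have $\mathrm{OPT}=rm/4$. From now on, $A$ and $B$ are disjoint sets.

**Lemma 12.** We have $H(B\mid A)\le2\sigma\,\ell(B\mid A)$. If $A$ is quiet and $\omega(A\cup B)\ge(1-\sigma/4)rm$, then $\sum_{e\in B}H(e\mid A)\ge\sigma^2rm/24$.

*Proof.* An element of a touched class does not change $H$. Any other element raises the first argument of $\psi$ by $1$. It raises the second by $1/\sigma$ if its block is touched, and by $0$ otherwise. Both partial derivatives of $\psi$ are at most $1$, which proves the first claim.

Let $a$ and $b$ be the two arguments at $A$. Note that $b\ge\sigma m\ge1/\sigma$.

Suppose $a\le b$. By (4), each element of an untouched class has marginal value at least $\sigma^2/6$. The untouched classes contain at least $3rm/4$ elements of $O$, and $B$ contains at least $rm/4$ of them. The claim follows.

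Suppose $a>b$. Then $t(A)>\sigma m$ and $\ell(A)<2t(A)$, so quietness gives $\tau(A)\le t(A)/2$. Hence at least $\sigma m/2$ touched blocks have an untouched hidden class. These classes contain at least $\sigma rm/2$ elements of $O$, and $B$ contains at least $\sigma rm/4$ of them. By (4), applied to the second argument, each has marginal value at least $\sigma/6$. $\square$

**Lemma 13.** For some $n_0$ depending only on $\sigma$ and $r$, there are a monotone function $J$ and a function $J_0$ not depending on $O$, with $0\le J_0\le J$, such that:

- **(J1)** $J(e\mid A)\ge\sigma^3/2$ if $A$ does not touch the class of $e$.
- **(J2)** $J(B\mid A)\le4\sigma^{-2}\sum_{e\in B}J(e\mid A)$.
- **(J3)** If $A$ is not quiet and $\omega(A)<rm/2$, then $\sum_{e\in B}J(e\mid A)\ge\sigma^2(\omega(A\cup B)-rm/2)$.
- **(J4)** $J_0\le3\sigma^3m$ on feasible sets.
- **(J5)** Each fixed $X$ either has $J_0(X)\ge rm/4$, or satisfies $J(X)=J_0(X)$ and $\omega(X)\le rm/2$ with probability $1-e^{-\Omega(m)}$.

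*Proof.* **Case 1: $r\le1/\sigma$.** Take $n_0=\lceil16\sigma^{-6}\rceil$ and define
$$Y=\omega+\sigma^2\Big(\tau-\frac\ell8-\frac{\sigma m}4\Big),\qquad Y'=|X|+2r\Big(\ell-\frac{3m}2\Big),$$
$$J_0=\frac{\sigma^3}r|X|+2\sigma^3\ell+\frac\sigma rY'_+,\qquad J=J_0+\frac\sigma rY_+.$$

Add $e\notin A$ to $A$. Let $\chi=1$ if its class was untouched, and $\chi=0$ otherwise. Then $Y'$ increases by $1+2r\chi$. The change in $Y$ lies in $[-\sigma^2\chi/8,\,1+\sigma^2\chi]$, and it is at least $1$ if $e\in O$. Consequently,
$$\sigma^3(1/r+\chi)\le J(e\mid A)\le3\sigma(1/r+\chi).$$
This gives monotonicity and (J1). It also gives (J2), because $\chi$ cannot increase as $A$ grows.

Suppose $A$ is not quiet. Then either $Y(A)\ge0$, or $m/4<\tau(A)\le\sigma m/4+\ell(A)/8$. In the latter case $\ell(A)\ge3m/2$, so $Y'(A)\ge0$. Either way, each $e\in O\setminus A$ has $J(e\mid A)\ge\sigma/r\ge\sigma^2$. This proves (J3).

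Feasible sets have $|X|\le rm$ and $\ell\le m$. They therefore have $Y'\le0$, which proves (J4).

If $|X|\ge r^2m/\sigma^3$, then $J_0(X)\ge rm$. Otherwise,
$$\mathbb E\,\omega(X)=\frac{|X|}{Dn_0}\le\frac{\sigma^3m}{16},\qquad\mathbb E\,\tau(X)=\frac{\ell(X)}D\le\frac{\ell(X)}8.$$
Both variables are sums of independent bounded contributions from the blocks. By Hoeffding's inequality, with probability $1-e^{-\Omega(m)}$ we have $\omega\le\sigma^3m/8$ and $\tau\le\ell/8+\sigma m/8$. Then $Y\le0$, proving (J5).

**Case 2: $r>1/\sigma$.** Take $n_0=1$, so that $O$ is the union of the hidden classes. Let $\omega_g(X)$ count the elements of $X\cap O$ in block $g$, and put $\tau_0=\sigma m/8$. Define
$$V(X)=\max_{1\le\mu\le r}\Big\{\sum_g\psi(\omega_g(X),\mu)-(\mu-1)\tau_0\Big\},$$
$$U(X)=V(X)+\sum_{c\text{ not hidden}}\psi(|X\cap c|,1),\qquad U_0(X)=\sum_{c}\psi(|X\cap c|,1),$$
where $c$ ranges over classes. Set
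$$J=\sigma^3U+\sigma(V-\tau_0)_+,\qquad J_0=\sigma^3U_0.$$
These functions are monotone, and $U\ge U_0\ge\ell/2$.

Let $\mu$ attain the maximum at $A$. For $e\in O\setminus A$ in block $g$, equation (4) gives
$$V(e\mid A)\ge\frac{\mu^2}{(\omega_g+\mu)(\omega_g+\mu+1)}\ge\frac12\,\partial_1\psi(\omega_g,\mu),\tag{5}$$
where $\omega_g=\omega_g(A)$. Together with $\psi(1,1)=1/2$, this proves (J1).

The expression maximized in $V$ is jointly concave in $(\omega_g)_g$ and $\mu$. By the optimality of $\mu$,
$$V(B\mid A)\le\sum_g\partial_1\psi(\omega_g,\mu)\,\omega_g(B).$$
So (5) shows that $V$ is $1/2$-weakly submodular. The same holds for $U$, since $U-V$ is monotone submodular. Property (J2) follows from
$$J(B\mid A)\le2\sigma U(B\mid A)\le4\sigma\sum_{e\in B}U(e\mid A)\le4\sigma^{-2}\sum_{e\in B}J(e\mid A).$$

The derivative of the maximized expression with respect to $\mu$ is
$$\sum_g\frac{\omega_g^2}{(\omega_g+\mu)^2}-\tau_0.\tag{6}$$
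If $\omega(X)\ge rm/2$, Cauchy–Schwarz shows that (6) at $\mu=r$ is at least $m/16-\tau_0\ge0$. So $\mu=r$ is optimal, and (5) gives $V(e\mid X)\ge1/4$ for all $e\in O\setminus X$. Adding elements one at a time, we obtain
$$V(B\mid A)\ge\tfrac14\big(\omega(A\cup B)-rm/2\big)\qquad\text{when }\omega(A)<rm/2.$$
If $A$ is not quiet, then $V(A)\ge\tau(A)/2>\tau_0$. Hence $J(e\mid A)\ge\sigma V(e\mid A)$ for all $e$, and $\sum_{e\in B}J(e\mid A)\ge\frac\sigma2V(B\mid A)$. Since $\sigma\le1/8$, this proves (J3).

Feasible sets have $U_0\le\ell\le m$, which proves (J4).

If $\ell(X)\ge rm/(2\sigma^3)$, then $U_0(X)\ge J_0(X)\ge rm/4$. Otherwise, $\mathbb E\,\tau(X)=\ell(X)/r^6\le\sigma m/16$, so $\tau(X)\le\tau_0$ with probability $1-e^{-\Omega(m)}$. On this event, (6) is nonpositive and $\mu=1$ is optimal. Thus $U(X)=U_0(X)$, $V(X)\le\tau_0$, and $\omega(X)\le r\tau_0\le rm/2$. This proves (J5). $\square$

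**Lemma 14.** The function $f$ is monotone and $\gamma$-weakly submodular.

*Proof.* Let $\tilde f=H+T+J$ and $\Sigma=\sum_{e\in B}\tilde f(e\mid A)$. All three summands are monotone, so $\Sigma$ dominates the corresponding sum for each of them.

By (J1), $\ell(B\mid A)\le2\sigma^{-3}\Sigma$. Lemma 12 then gives $H(B\mid A)\le4\sigma^{-2}\Sigma$. By (J2), $J(B\mid A)\le4\sigma^{-2}\Sigma$.

We claim that $T(B\mid A)\le8\sigma^{-2}\Sigma$. Put $\omega'=\omega(A\cup B)$. We may assume $\omega'>rm/2$, as otherwise $T(B\mid A)=0$. The second term of $T$ is at most $rm/4$, and it vanishes at $A\cup B$ unless $\omega'>(1-\sigma/4)rm$. There are three cases.

- *$\omega(A)\ge rm/2$.* Each $e\in B\cap O$ has $T(e\mid A)\ge\sigma$. Hence $T(B\mid A)\le2|B\cap O|/\sigma\le2\sigma^{-2}\Sigma$.
- *$\omega(A)<rm/2$ and $A$ is not quiet.* Each term of $T(A\cup B)$ is at most $\omega'-rm/2$. By (J3), $T(B\mid A)\le2\sigma^{-2}\Sigma$.
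- *$A$ is quiet.* Touched classes contain at most $rm/4$ elements of $O$. So $B$ has at least $\omega'-rm/4$ elements in untouched classes. By (J1), the first term of $T(A\cup B)$ is at most $2\sigma^{-2}\Sigma$. By Lemma 12, the second is at most $6\sigma^{-2}\Sigma$.

Altogether, $\tilde f(B\mid A)\le16\sigma^{-2}\Sigma=\Sigma/\gamma$.

Truncation preserves this inequality. If $\tilde f(A+e)\ge rm/4$ for some $e\in B$, then $f(e\mid A)=f(B\mid A)$. Otherwise the singleton marginals are unchanged, and $f(B\mid A)\le\tilde f(B\mid A)$. $\square$

**Completing the proof.** The function $f_0=\min\{H+J_0,\ rm/4\}$ does not depend on $O$. Feasible sets have $\ell=t$ and hence $H\le\sigma^3m$. By (J4), they have $f_0\le4\sigma^3m$. By (J5), each fixed $X$ has $f(X)=f_0(X)$ with probability $1-e^{-\Omega(m)}$.

Fix the random bits of an algorithm that makes $q$ queries, and run it on $f_0$. Except with probability $(q+1)e^{-\Omega(m)}$ over $O$, the functions $f$ and $f_0$ agree on all its queries and on its output. On this event, the run on $f$ is identical. Averaging over the random bits, some choice of $O$ limits the expected ratio to
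$$\frac{16\sigma^3}r+(q+1)e^{-\Omega(m)}\le\frac{12288\,\gamma^{3/2}}p+(q+1)e^{-\Omega(m)}.$$
Since $n=mDrn_0$, this proves the theorem for $\gamma\le2^{-10}$.

For $2^{-10}<\gamma\le1/2$, it suffices to prove a bound $O(1/p)$. We may assume $r>8$, since otherwise $p$ is bounded and the claim is vacuous for large $C$. Use Case 2 with $\sigma=1/8$, and take
$$f=\min\{U,\ rm/4\},\qquad f_0=\min\{U_0,\ rm/4\}.$$
The function $f$ is $1/2$-weakly submodular. Taking $\mu=r$ shows that $f(O)=rm/4$. Feasible sets have $f_0\le m$. The last paragraph of Case 2 shows that $f(X)=f_0(X)$ with probability $1-e^{-\Omega(m)}$ for each fixed $X$. The same argument now limits the ratio to $4/r+(q+1)e^{-\Omega(m)}$. $\square$

### A.5 Proof of Theorem 9

Partition $N$ into $L$ parts $N_1,\dots,N_L$ of size $2L^3$, so that $n=2L^4$. Write $x_j=|X\cap N_j|$.

**The objective.** Put $\theta=1/(2(1-\gamma))$ and
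$$f(X)=-\theta\ln\Big(\frac1L\sum_j\exp(-x_j/\theta)\Big).$$
This function is monotone and satisfies $\min_jx_j\le f(X)\le\min_jx_j+\theta\ln L$. It is concave in $x$, with partial derivatives $\pi_j\in(0,1)$ proportional to $\exp(-x_j/\theta)$. The marginal value of a new element of $N_j$ is
$$-\theta\ln\big(1-\pi_j(1-\exp(-1/\theta))\big)\ge\theta\big(1-\exp(-1/\theta)\big)\pi_j\ge\Big(1-\frac1{2\theta}\Big)\pi_j=\gamma\pi_j.$$
By concavity, $f$ is $\gamma$-weakly submodular.

**The constraint.** Let $O$ contain $L^2$ uniformly random elements of each part, and define
$$w_j(X)=|(X\cap N_j)\setminus O|+\min\{|X\cap N_j\cap O|,\ L\}.$$
Declare $X$ feasible if $x_j\le L^2$ for all $j$ and $\min_jw_j(X)\le L$. This family is down-closed and contains $O$, which has value $L^2$.

To see that it is a $2$-system, let $S$ be a maximal feasible subset of $X$. Every feasible subset of $X$ has size at most $\sum_j\min\{x_j,L^2\}$. Call $j$ *deficient* if $|S\cap N_j|<\min\{x_j,L^2\}$. If no index is deficient, then $S$ has maximum size.

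If $j$ is deficient, adding an element of $(X\cap N_j)\setminus S$ must violate the condition on $\min_iw_i$. Hence $w_j(S)=L$ and $w_i(S)>L$ for all $i\ne j$. So $j$ is the only deficient index, and $|S|\ge\sum_iw_i(S)\ge L^2$. It follows that $\sum_j\min\{x_j,L^2\}\le|S|+L^2\le2|S|$.

**Indistinguishability.** Let $\mathcal I_0$ be the family obtained by replacing $w_j(X)$ with $x_j$. It does not depend on $O$. Both families reject $X$ if some $x_j>L^2$. Otherwise, each $|X\cap N_j\cap O|$ has mean at most $L/2$. By the Chernoff bound for sampling without replacement, all these counts are at most $L$, except with probability $L\exp(-L/6)$. In that case the two families agree on $X$.

Fix the random bits of an algorithm that makes $q$ queries, and run it on $\mathcal I_0$. Except with probability $(q+1)L\exp(-L/6)$, its run on the true family is identical and the two families agree on its output. A feasible output then has $\min_jx_j\le L$, and so has value at most $(1+\theta)L$. For some $O$, the expected ratio is therefore at most
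$$\frac{1+\theta}L+(q+1)L\exp(-L/6).$$
Since $L=(n/2)^{1/4}$, the theorem follows. $\square$
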